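\documentclass[twocolumn,showpacs,prl,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Prob}{\mathrm{Prob}}

\begin{document}

\title{The Ising Spin Glass in any dimension: link overlap moments in the ordered phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rigorous finite size bounds are derived for the mean kurtosis and
skewness of the link overlap in Gaussian Ising Spin Glasses (ISGs).
Simulations in dimension five indicated that these moments peak at the
ordering temperature, and that below it the mean link overlap
distribution splits in two. We prove, in any dimension and without
perturbing the Hamiltonian, that a persistent splitting into two sharp
peaks forces the mean kurtosis to diverge. For $N$ spins and peaks of
width $N^{-1/2}$, the lower one of weight $x$, the mean kurtosis is
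$N^{1-x+o(1)}$, and for $x<1/2$ the mean skewness is
$-N^{1/2-x+o(1)}$. Samples lacking a self-overlap peak then disappear.
In the Sherrington-Kirkpatrick model no assumption is needed: the mean
kurtosis is bounded at every temperature above the transition and
diverges at every temperature below it.
\end{abstract}

\pacs{75.50.Lk, 05.50.+q, 64.60.Cn, 75.40.Cx}
\maketitle

We have analyzed the kurtosis and the skewness of the link overlap
(Eqs.~\ref{qdef} and \ref{Qdef} below) in Ising Spin Glasses (ISGs)
with Gaussian interactions. From simulations in dimension five, Lundow
and Campbell \cite{LC} drew three conclusions. The sample averages of
these moments have ``evanescent'' maxima at the ordering temperature,
which should locate a freezing transition in any dimension (see also
\cite{LC2}). At lower temperatures the mean link overlap spectrum has
two peaks, which separate more clearly as the size grows. Some
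individual samples have no self-overlap peak. Here we determine what
the second observation, if it persists at large sizes, implies for the
other two.

We begin with the Sherrington-Kirkpatrick (SK) model, where the
transition turns out to be marked by the onset of a divergence of the
mean kurtosis, which then holds throughout the ordered phase
(Theorem~1).

We then treat finite dimensions. Our main result is an inequality,
valid on every graph and at every size and temperature, which bounds
the mean kurtosis from below in terms of the mean spectrum alone
(Theorem~2). For two peaks of normal width it leads to the exact growth
exponents of both moments (Theorem~3). We do not prove that the two
peaks survive in dimension five, and the method does not cover bimodal
interactions.

The power law statistics of state weights behind these results go back
to mean field theory \cite{MPSTV}. They follow from the full
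Ghirlanda-Guerra identities \cite{GG}, which have recently been proved
for the SK model \cite{AL} and for local overlaps in the limit of
infinite dimension \cite{ALMP}. In fixed dimension the identities are
known for the link overlap in their linear form \cite{CG}, and in full
after perturbing the Hamiltonian \cite{CMS}. The weights of infinite
volume states are studied in \cite{Read}. These are statements about
limit laws, whereas the growth of the kurtosis is set by thermal
weights of order $1/N$. We know of no earlier bound on that growth.

For $N$ spins joined by $N_\ell$ links the Hamiltonian is
\begin{equation}
 \mathcal H=-\sum_{ij}J_{ij}S_iS_j ,
\end{equation}
with independent standard Gaussian $J_{ij}$, at inverse temperature
$0<\beta<\infty$. To replica $a$ we attach the unit vector
$X^a=N_\ell^{-1/2}(S^a_iS^a_j)_{ij}$. The spin and link overlaps are
\begin{equation}
 q=\frac1N\sum_iS_i^1S_i^2,\qquad
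 q_{ab}=X^a\cdot X^b,\qquad q_\ell=q_{12}.
 \label{qdef}
\end{equation}
Thermal averages over independent replicas are written $\av{\cdots}$,
sample averages $[\cdots]$, and $\E=[\av{\cdots}]$. The spectrum of a
sample is the thermal distribution of $q_\ell$, and the mean spectrum
is its sample average. Given a reference value $r\in[-1,1]$ we put
$D_{ab}=r-q_{ab}$, $D=D_{12}$ and $\bar D=\E D$. The letters $c,C$
denote positive constants which can change from line to line.

The Gaussian ISG obeys the following sum rule. For any function $f$ of
the spins of $n$ replicas,
\begin{equation}
 \Big|\E f\Big(nD_{1,n+1}-\sum_{a=2}^nD_{1a}-\bar D\Big)\Big|
 \le\frac{(\E f^2)^{1/2}}{\beta\sqrt{N_\ell}} .
 \label{sum}
\end{equation}
This is the linear identity of \cite{GG,CG}, with an error bound
supplied by the log-concavity argument used in \cite{MMP,ALMP}. To
derive it, let $u=-\mathcal H(S^1)/N_\ell$. Gaussian integration by
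parts gives
\[
 \E uf=\beta\,\E f\Big(1+\sum_{a=2}^nq_{1a}-nq_{1,n+1}\Big),
\]
so the left side of Eq.~(\ref{sum}) is
$|\E uf-\E u\,\E f|/\beta$. By gauge invariance of the partition
function $Z$, the variables $\tilde J_{ij}=J_{ij}S_i^1S_j^1$ have a
joint density proportional to
\[
 \exp\Big(-\tfrac12\sum\tilde J_{ij}^2+\beta\sum\tilde J_{ij}
 -\ln Z(\tilde J)\Big).
\]
As $\ln Z$ is convex, the Brascamp-Lieb inequality \cite{BL} bounds the
variance of $u=\sum\tilde J_{ij}/N_\ell$ by $1/N_\ell$. The
Cauchy-Schwarz inequality then gives Eq.~(\ref{sum}).

Let $V$ be the thermal variance of $q_\ell$. The kurtosis and skewness
of a sample are
\begin{equation}
 \kappa=\frac{\av{(q_\ell-\av{q_\ell})^4}}{V^2},\qquad
 \gamma=\frac{\av{(q_\ell-\av{q_\ell})^3}}{V^{3/2}},
 \label{Qdef}
\end{equation}
and the observables of \cite{LC} are $Q_k=[\kappa]$ and
$Q_s=[\gamma]$. Since $\kappa\ge1$, the triangle inequality gives
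$\av{D^4}^{1/4}\le2\kappa^{1/4}\av{D^2}^{1/2}$. For a set $B$ of
replica pairs of thermal weight $\rho>0$ we also have
$\av{D^4}\ge\av{D^2\one_B}^2/\rho$. Hence
\begin{equation}
 \kappa\ge\frac1{16\rho}
 \left(\frac{\av{D^2\one_B}}{\av{D^2}}\right)^2 .
 \label{kurt}
\end{equation}

In the SK model all pairs are linked and the $J_{ij}$ are rescaled to
variance $1/N$, so that $\beta_c=1$. As $q_\ell=(Nq^2-1)/(N-1)$, the
kurtosis of $q_\ell$ is that of $q^2$.

\medskip\noindent\textbf{Theorem 1.} \emph{In the SK model, as
$N\to\infty$, $Q_k$ stays bounded for every $\beta<1$ and tends to
infinity for every $\beta>1$.}

\medskip\noindent\emph{Proof.} For $\beta<1$ every moment of $Nq^2$
under $\E$ is bounded in $N$ \cite{Tal}, so we need only a lower bound
on its thermal variance. Let $\lambda$ be the operator norm of the
matrix $\beta J$, and let $A=\beta J+(\lambda+1)I$. Introduce fields
$H=AS^1+A^{1/2}g$, with $g$ a standard Gaussian vector. Given $H$ and
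$S^2$, the products $S_i^1S_i^2$ are independent, with variances
$v_i=\cosh^{-2}H_i$. Keeping the part of $Nq^2$ which is bilinear in
the centered products, we see that its conditional variance is at least
$4N^{-2}\sum_{i<j}v_iv_j$.

For fixed $J$ the mean of $|H|^2$ is at most $C(1+\lambda)^2N$. With
probability at least $1/2$, therefore, half of the sites have
$|H_i|\le C(1+\lambda)$. The thermal variance of $Nq^2$ is thus at
least $ce^{-C\lambda}$, and $\kappa\le Ce^{C\lambda}\av{(Nq^2)^4}$.
Since $\lambda$ has Gaussian tails uniformly in $N$, the
Cauchy-Schwarz inequality bounds $Q_k$.

For $\beta>1$ we rely on two recent theorems. Lopatto \cite{Lop} proved
that the Parisi measure $\mu$ has as support an interval $[0,q_\beta]$,
$q_\beta>0$, with an atom at $q_\beta$. Call its mass $1-x$, so
$0<x<1$. Aronow and Lopatto \cite{AL} proved that the thermal law of
the absolute spin overlaps of the replicas converges in distribution to
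that of an ultrametric array $R_{ab}$. Given the overlaps of the first
$n$ replicas, $R_{1,n+1}$ has the averaged law
$(\mu+\sum_{a=2}^n\delta_{R_{1a}})/n$.

In this limit, let $b$ be the thermal weight of $R_{12}<q_\beta$ with
replica 1 held fixed. Then $\E(1-b)^j=\prod_{i=1}^j(1-x/i)$, so $b$ has
density proportional to $b^{x-1}(1-b)^{-x}$. The weight $\rho=\av b$
lies in $(0,1)$ almost surely, and ultrametricity gives
$1-\rho\ge(1-b)^2$, so $\rho\le2b$. Eq.~(\ref{kurt}) with
$D=q_\beta^2-R_{12}^2$ and $B=\{D\ne0\}$ yields $\kappa\ge1/(32b)$,
which has infinite mean. The kurtosis is continuous at nondegenerate
distributions on $[0,1]$, so Fatou's lemma gives $Q_k\to\infty$.
\hfill$\square$

\medskip
In finite dimensions the nature of the ordered phase is disputed. The
secondary peak has been predicted to fade with increasing size
\cite{Bokil}, and self-averaging of the link overlap is argued for in
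\cite{IS}, while \cite{ALMP} regards replica symmetry breaking at fixed
dimension as open. We assume neither ultrametricity nor a
decomposition into states, and start from the mean spectrum.

Take $r$ to be the position of the main peak and fix a gap $\Delta>0$.
Call an overlap \emph{secondary} if it lies in $B=\{D\ge\Delta\}$, and
\emph{main} otherwise. With $\xi=D\one_{B^c}$ and $p\ge2$, define the
width of the main peak by
\begin{equation}
 \delta=(\E|\xi|^p)^{1/p}+\frac1{\beta\sqrt{N_\ell}} .
\end{equation}
Any weight inside the gap is counted in $\delta$. The secondary part of
the spectrum may have any shape.

\medskip\noindent\textbf{Theorem 2.} \emph{Let $w>0$ and $0<x<1$.
Suppose that the main and secondary parts of the mean spectrum each
have weight at least $w$, and that $\bar D\le x\Delta$. Then on any
graph and at any temperature}
\begin{equation}
 Q_k\ge c\,\delta^{-2p(1-x)/(p+4x)},
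 \label{main}
\end{equation}
\emph{where $c>0$ depends only on $p,\Delta,w$ and $x$.}

\medskip
In particular, suppose that at fixed $\beta$ the mean spectrum
converges to a nontrivial law whose top is an isolated atom, and whose
mean lies above the rest of its support. Then $\delta\to0$ and
$Q_k\to\infty$, however slow the convergence. Every limit consisting of
two atoms is of this kind.

\medskip\noindent\emph{Proof.} The idea is to find many samples whose
secondary weight is small but still large enough to dominate the
variance. Hold replica 1 fixed, and let $b$, $z$ and $y$ be the thermal
averages over replica 2 of $\one_B$, $D\one_B$ and $\xi$. Thus
$\Delta b\le z\le2b$, and $\rho=\av b$ is the secondary weight of the
sample. Put $M_j=\E(1-b)^j$.

We first show that $b$ is often small. For $j\ge2$ apply
Eq.~(\ref{sum}) with $n=j+1$, and with $f$ the indicator that
$q_{12},\dots,q_{1,j+1}$ are all main. Then $\E f^2=M_j$, and the
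expression inside the modulus equals
\begin{multline*}
 (j+1)\E z(1-b)^j-\bar DM_j\\
 +\E\,y\big\{(1-b)^j-jb(1-b)^{j-1}\big\}.
\end{multline*}
Since $(jb)^2(1-b)^{j-2}\le4$, the braces have root mean square at most
$3M_j^{1/2}$. Also $\E y^2\le\E\xi^2$. Therefore
\begin{equation}
 \big|(j+1)\E z(1-b)^j-\bar DM_j\big|\le3\delta M_j^{1/2}.
 \label{rec}
\end{equation}
Using $z\ge\Delta b$ and $\E b(1-b)^j=M_j-M_{j+1}$ we get
\[
 M_{j+1}\ge M_j\Big(1-\frac x{j+1}\Big)
 \Big(1-\frac{3\delta}{\Delta(j+1-x)M_j^{1/2}}\Big).
\]
Let $m_j=w^2\prod_{i=3}^j(1-x/i)\ge cj^{-x}$, and note that
$M_2\ge M_1^2\ge m_2$. If $M_i\ge m_i/2$ for $2\le i\le j$, the terms
subtracted in the last factor sum to at most $C\delta j^{x/2}$. By
induction, $M_j\ge m_j/2$ as long as $\delta j^{x/2}$ is below a small
constant. Now use Eq.~(\ref{rec}) in the other direction, with
$z\le2b$ and $\bar D\ge w\Delta-\delta$. In such a range of $j$,
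\begin{equation}
 \E\,jb(1-b)^j\ge cj^{-x}.
 \label{pinned}
\end{equation}

We next pass from $b$, which depends on replica 1, to $\rho$. Fix a
sample. Let $T$ be the set of configurations with $b<c_0\rho$, and let
$\tau$ be its thermal weight. We claim that for a small
$c_0=c_0(\Delta)$,
\begin{equation}
 \tau\le C\rho^{-p/4}\av{|\xi|^p}^{1/2}.
 \label{geom}
\end{equation}
Assume $\tau>0$ and set $\omega=(\av{|\xi|^p}/\tau^2)^{2/p}$. This
bounds the thermal mean of $\xi^2$ when neither, one or both of the
replicas are conditioned to lie in $T$. Let $v$ be the mean of $X$
conditioned on $T$. Let $g_a$ and $e_a$ be the means of $\one_B$ and
$|\xi|$ between replica $a$ and a replica conditioned on $T$, and let
$e_0$ be the mean of $|\xi|$ between two conditioned replicas. Then
\[
 r-v\cdot X^a\le2g_a+e_a,\qquad |v|^2-r\le e_0 ,
\]
while $\av{g_1}\le c_0\rho$, $\av{e_1^2}\le\omega$ and
$e_0^2\le\omega$. It follows that
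\[
 Y\equiv(X^1-v)\cdot(X^2-v)\le F-\Delta\one_B ,
\]
where $F=|\xi|+2g_1+2g_2+e_0+e_1+e_2$. As $0\le F\le12$ and
$g_a\le1$, we have $\av{F^3}\le C(\omega+c_0\rho)$ with a numerical
$C$. Treating $F\le\Delta/2$ and $F>\Delta/2$ separately gives
$Y^3\le2F^3-\Delta^3\one_B/8$. But $\av{Y^3}$ is the squared norm of
the tensor $\av{(X-v)^{\otimes3}}$ and cannot be negative. Thus
$\Delta^3\rho/8\le2C(\omega+c_0\rho)$. For small $c_0$ this gives
$\rho\le C\omega$, which is Eq.~(\ref{geom}).

To combine the two estimates, let $h(t)=\min(t,1/t)$, and let $\chi_j$
be the indicator that $\av{\xi^2}\le1/j$. Every sample satisfies
\begin{equation}
 \av{jb(1-b)^j}\le C\chi_jh(j\rho)+Cj^{p/4}\av{|\xi|^p}^{1/2}.
 \label{point}
\end{equation}
Indeed, if $\chi_j=0$ the last term exceeds $1$ while the left side
does not. If $\chi_j=1$ and $\rho\le1/j$, the left side is at most
$j\rho$. If $\chi_j=1$ and $\rho>1/j$, it is at most
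$\tau+1/(c_0j\rho)$, because $jb(1-b)^j\le1/(jb)$, and
Eq.~(\ref{geom}) applies.

The sample average of the last term in Eq.~(\ref{point}) is at most
$Cj^{p/4}\delta^{p/2}$. Comparing with Eq.~(\ref{pinned}),
\begin{equation}
 [\chi_jh(j\rho)]\ge cj^{-x}\quad\text{for }
 2\le j\le c\,\delta^{-2p/(p+4x)} ,
 \label{key}
\end{equation}
a range in which $\delta j^{x/2}$ is small as required. When
$\chi_j=1$, Eq.~(\ref{kurt}) and $\av{D^2\one_B}\ge\Delta^2\rho$ give
\[
 \kappa\ge\frac{\rho}{16(\rho+1/(j\Delta^2))^2}\ge c\,j\,h(j\rho).
\]
Hence $Q_k\ge cj^{1-x}$, and the largest allowed $j$ gives
Eq.~(\ref{main}). If no $j$ is allowed, then $\delta\ge c$ and
Eq.~(\ref{main}) follows from $\kappa\ge1$. \hfill$\square$

\medskip
The interactions entered this proof only through Eq.~(\ref{sum}) and
its constant. We now show that the exponent in Eq.~(\ref{main}) is
exact at large $p$ when both peaks have the width of ordinary
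thermodynamic fluctuations. This requires control of the two extreme
kinds of individual sample seen in \cite{LC}: the ``trivial'' ones,
with $\rho$ near $0$, and the ``all wall'' ones, with $\rho$ near $1$.

\medskip\noindent\textbf{Theorem 3.} \emph{Consider periodic cubic
lattices with $N=L^d\to\infty$, at fixed $d$ and $\beta$. Suppose there
are $r=r_L\in[-1,1]$ and $\Delta_L\to\Delta_*>0$ such that, for every
$p$,}
\begin{equation}
 \E\min(|D|,|D-\Delta_L|)^p=O(N^{-p/2}),
 \label{two}
\end{equation}
\emph{and that the weight of the lower peak tends to $x\in(0,1)$. Then}
\begin{align}
 Q_k&=N^{1-x+o(1)},\label{Qk}\\
 Q_s&=-N^{1/2-x+o(1)}\qquad\text{if }x<1/2.\label{Qs}
\end{align}
\emph{For any fixed cut $\Delta\in(0,\Delta_*)$ and all integers
$n\ge1$, the weight $1-\rho$ of the self-overlap peak satisfies}
\begin{equation}
 \Prob(1-\rho\le n^{-2})\le C\,(e^{-cn}+n^2/N).
 \label{wall}
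\end{equation}

\medskip\noindent\emph{Proof.} Write $D=\Delta_L\one_B+\zeta$. By
Eq.~(\ref{two}), $\E|\zeta|^p=O(N^{-p/2})$ and $\delta=O(N^{-1/2})$ for
every $p$. Also $\bar D/\Delta_L\to x$. We call a quantity negligible
if it vanishes faster than every power of $N$.

We start with the all wall samples. Let $t$ be the probability under
$\E$ that $q_{13}$ and $q_{23}$ are main while $q_{12}$ is secondary.
We bound it by duplicating replicas, in the spirit of \cite{Pan}. Take
three groups of $m$ replicas. By Jensen's inequality, applied to each
group and then to the disorder, all $m^3$ triples with one replica from
each group show this pattern with probability at least $t^{m^3}$. If in
addition $|\zeta|\le\theta$ for all pairs, the group averages
$v_1,v_2,v_3$ of $X$ obey
\[
 |v_1+v_2-2v_3|^2\le-2\Delta_L+16\theta+12/m .
\]
This is impossible for small fixed $\theta$ and large fixed $m$. Since
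$|\zeta|>\theta$ has negligible probability, $t$ is negligible.

Let $f$ be the indicator that all overlaps among $n$ replicas are
secondary, and let $P_n=\E f$. Let $P_n'$ be the probability that $f=1$
and $q_{1,n+1}$ is main. Eq.~(\ref{sum}) gives
\[
 nP_n'=(1-\bar D/\Delta_L)P_n+O\big(n\sqrt{P_n/N}\big).
\]
By inclusion-exclusion, for large $N$,
\[
 P_{n+1}\le P_n-nP'_n+n^2t\le\frac{1+x}2P_n+\frac{Cn^2}N .
\]
Hence $P_n\le C(e^{-cn}+n^2/N)$. A sample with $1-\rho\le n^{-2}$ has
$\av f\ge1/2$, which proves Eq.~(\ref{wall}).

For the trivial samples, fix a small $\epsilon>0$ and take
$\Delta=\Delta_*-\epsilon$. Up to a term of negligible mean,
$z\le(\Delta_*+\epsilon)b$. So for $2\le j\le N$ Eq.~(\ref{rec}) gives
\[
 (j+1)(M_j-M_{j+1})\ge x_-(M_j-C/N),
\]
where $x_-=(x\Delta_*-\epsilon)/(\Delta_*+\epsilon)$. Iterating,
$M_j\le Cj^{-x_-}$. Since $\av{(1-b)^j}\ge(1-\rho)^j$,
\begin{equation}
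 \Prob(\rho\le1/j)\le4M_j\le Cj^{-x_-}.
 \label{triv}
\end{equation}

We also need a lower bound on $V$. Choose $cN$ sites at mutual distance
at least $4$, and form a block from each site and its neighbors. Given
all other spins of both replicas, $N_\ell q_\ell$ is a constant plus a
sum of independent integer valued block terms. No such term is
constant, as one sees by flipping the central spin in one of two
replicas which agree on the block. Each block configuration has
probability at least $\exp\{-C(1+\sum|J_{ij}|)\}$, the sum running over
the links which meet the block. So $N_\ell^2V$ is at least a constant
times the sum of these quantities over blocks. By convexity,
\begin{equation}
 [(NV)^{-k}]=O(1)\quad\text{for every }k>0 .
 \label{floor}
\end{equation}

Put $\eta=N^{-1/2+\epsilon}$. Outside a negligible set of samples,
$V\ge N^{-1-\epsilon}$ and the thermal weight of $|\zeta|>\eta$ is
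below $N^{-4}$. The exceptional samples contribute $o(1)$ to $Q_k$ and
$Q_s$, by Eq.~(\ref{floor}) and $\gamma^2\le\kappa\le4/V$. For the
others let $s=\rho(1-\rho)$. Then $V\le C(s+\eta^2)$ and
$s\le C(V+\eta^2)$, so $V=N^{O(\epsilon)}(s+1/N)$. The third central
moment of $D$ is $\Delta_L^3s(1-2\rho)+O(s\eta+\eta^3)$, and the fourth
is $O(s+\eta^4)$. Thus
\[
 \kappa\le\frac{N^{O(\epsilon)}}{s+1/N},\qquad
 \Big|\gamma+\frac{\Delta_L^3s(1-2\rho)}{V^{3/2}}\Big|
 \le N^{O(\epsilon)} .
\]

By Eq.~(\ref{wall}) with $n$ a large multiple of $\ln N$, the samples
with $\rho>1/4$ contribute at most $N^{O(\epsilon)}$ to $[\kappa]$ and
$[|\gamma|]$. For $\rho\le1/4$ the leading term of $-\gamma$ is
$N^{O(\epsilon)}\rho(\rho+1/N)^{-3/2}$. Eq.~(\ref{triv}) implies
$[(\rho+1/N)^{-k}]\le CN^{k-x_-}$ for $k>x$. The cases $k=1$ and
$k=1/2$ give the upper bounds on $Q_k$ and $-Q_s$.

Conversely, Theorem 2 applies with $x$ replaced by $x+O(\epsilon)$. For
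large $p$ it gives $Q_k\ge N^{1-x-O(\epsilon)}$, and Eq.~(\ref{key})
holds at $j=\lfloor N^{1-\epsilon}\rfloor$. Since
\[
 \rho(\rho+1/N)^{-3/2}\ge c\sqrt j\,h(j\rho),
\]
and $h(j\rho)\le4/j$ for $\rho>1/4$, we obtain
$-Q_s\ge N^{1/2-x-O(\epsilon)}$ when $x<1/2$. Letting $\epsilon\to0$
proves Eqs.~(\ref{Qk}) and (\ref{Qs}). \hfill$\square$

\medskip
For comparison, if the mean spectrum is a single peak with
$\E D^8=O(N^{-4})$, then Eq.~(\ref{floor}) gives $Q_k=O(1)$. With two
peaks the divergence comes from samples whose secondary weight is about
$1/N$. Their spectra would look trivial on a plot, and by
Eq.~(\ref{triv}) they are rare, so a small set of samples can easily
miss them.

In conclusion, the observations made in dimension five \cite{LC} cannot
all be extrapolated to large sizes in the Gaussian ISG. If the mean
link overlap spectrum resolves into two sharp peaks, the mean kurtosis
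diverges in the ordered phase, and an evanescent critical peak can be
no more than a local maximum. Equivalently, a bounded mean kurtosis
excludes such a spectrum, in every dimension.

For peaks of normal width, the growth exponent of the mean kurtosis
equals the weight of the self-overlap peak, and samples lacking that
peak are a finite size effect. In the SK model the divergence is
unconditional and its onset is exactly the freezing transition. Whether
it also occurs on a lattice when a continuum reaches the self-overlap
peak, or when the secondary weight vanishes with increasing size,
remains open.

\end{document}
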